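\documentclass{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\newcommand{\out}{\mathrm{Out}}
\newcommand{\Av}{\mathcal{A}_{\varphi}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The folding order on the axis bundle: branched cubes, arteries, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfaff and Tsang state that the axis bundle of every nongeometric fully irreducible outer automorphism is a ``cubist'' complex, with finitely many canonical periodic lines. We give a short order-theoretic proof of their whole conclusion under a condition on local Whitehead graphs. The condition holds exactly when their branched cubes contain all weak train tracks. It cannot be dropped: we exhibit an automorphism of $F_4$ whose axis bundle is not a countable union of cubes directed by folding. Without any extra condition, we construct a single canonical invariant fold line in each axis bundle.
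\end{abstract}

\maketitle

\section{Introduction}

Fix $r\geq 3$. The group $\out(F_r)$ acts on the \textbf{outer space} $CV_r$ of \cite{cv86}, whose points are the free minimal actions of $F_r$ on simplicial metric trees, up to scale. Throughout, $\varphi\in\out(F_r)$ is \textbf{fully irreducible} (no proper nontrivial free factor has a periodic conjugacy class) and \textbf{nongeometric} (it does not come from a surface homeomorphism). It then has a repelling tree $T_-$ and an attracting tree $T_+$ \cite{ll03}, and an attracting lamination $\Lambda$ \cite{bfh97}.

Handel and Mosher \cite{hm11} gathered the fold lines from $T_-$ to $T_+$ into the \textbf{axis bundle} $\Av$. They proved that $\Av$ consists of the trees carrying a \textbf{$\Lambda$-isometry}, that is, an equivariant map to $T_+$ that is isometric on every leaf of $\Lambda$. We call a tree together with such a map a \textbf{weak train track}. Directions at a point $w$ with the same image in $T_+$ form a \textbf{gate}. The \textbf{Whitehead graph} $W(w)$ is the simple graph on the directions at $w$ whose edges are the turns taken by leaves.

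Pfaff and Tsang \cite{pt25} proposed a description of the fine structure of $\Av$. Its \textbf{nodes} are the weak train tracks in which every vertex has three or more gates. Folding the illegal turns of a node sweeps out a \textbf{branched cube}. Their main theorem \cite[Theorems 1.1 and 4.8]{pt25} asserts that these cubes make $\Av$ a cubist complex, and draws the consequences (i)--(iii) below.

We give a simpler proof of this description, but not for every $\varphi$, because in that generality it is false. Call $\varphi$ \textbf{peelable} if, in every weak train track, some vertex has at least three gates and the Whitehead graph of each two-gate vertex is a tree.

\begin{thm}\label{t:main}
Suppose that $\varphi$ is peelable. Then the branched cubes at the nodes and their splitting faces give $\Av$ a canonical cubist complex structure. Its cardiovascular system is a directed graph, embedded in $\Av$, with these properties:
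\begin{enumerate}[label=(\roman*)]
\item It contains a finite, nonzero number of \textbf{arteries}, meaning bi-infinite directed lines translated by a power of $\varphi$.
\item Exactly one edge leaves each vertex, and the resulting trajectory of each vertex runs into an artery.
\item One passes from any artery to any other by finitely many sweeps across $2$-dimensional branched cubes.
\end{enumerate}
Conversely, if every weak train track lies in the branched cube at some node, then $\varphi$ is peelable.
\end{thm}

So, provided no tree carries two $\Lambda$-isometries, Theorem \ref{t:main} covers every $\varphi$ for which the decomposition of \cite{pt25} exists. If some tree does carry two, then $\varphi$ is not peelable (Lemma \ref{l:unique}), and we claim only Theorem \ref{t:line} below.

A different choice of cubes does not remove the hypothesis. A \textbf{fold cube} is an embedded copy of $[0,1]^k$ in $\Av$ in which increasing the coordinates amounts to folding illegal turns. Every branched cube directed by folding, as those of \cite{pt25} are, is a finite union of fold cubes. We do not consider cell structures unrelated to folding.

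\begin{thm}\label{t:counter}
The automorphism $\psi\colon a\mapsto ad,\ b\mapsto a,\ c\mapsto ca,\ d\mapsto cab$ of $F_4$ is nongeometric and fully irreducible. The branched cubes at the nodes do not cover $\mathcal{A}_\psi$. In fact, no countable family of fold cubes covers $\mathcal{A}_\psi$.
\end{thm}

The step of \cite{pt25} that fails for $\psi$ is in the proof of Proposition 3.14. It assumes that a fold path can leave a branched cube only through a folding face. However, three folds can run into each other inside the cube and create a new illegal turn, and folding that turn leads out of the cube.

Canonical periodic fold lines nevertheless exist in general, and one line suffices, as asked in \cite[Question 1.6]{pt25}.

\begin{thm}\label{t:line}
For every nongeometric fully irreducible $\varphi$, the axis bundle meets each open simplex of $CV_r$ in a convex polyhedral set. It contains a canonical $\varphi$-invariant fold line, from which each of its points can be reached by folding.
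\end{thm}

Here \textbf{canonical} means determined by $\Lambda$ and $T_+$, and hence natural under conjugation.

\subsection{Outline of the argument}

Write $T\leq S$ when $T$ folds onto $S$. A weak train track is a quotient of the set of pointed leaves, so least upper bounds are just generated equivalence relations. Each $S$ also has a largest split of depth $\eps$, denoted $S^{-\eps}$, which pulls apart the blocks of its Whitehead graphs. The main observation is that $S\mapsto S^{-\eps}$ preserves the order when $\varphi$ is peelable.

It follows that the branched cubes are order intervals, which controls their intersections. It also follows that the successor of a node $v$ is the greatest node below $v^{-\eps}$, so the successor map is monotone. Monotonicity makes any two arteries interleave, which gives (iii). These facts replace the calculus of slices, the peeling criterion, the generalized branched cubes and the combinatorial distance of \cite{pt25}.

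\subsection{Earlier work}

Nodes come from \cite{pfaff24}, where they are called fully preprincipal. Branched cubes, peeling and the cardiovascular system are due to Pfaff and Tsang. We keep their pigeonhole argument for (i)--(ii), and our Lemma \ref{l:paths} is a version of their Lemmas 4.5--4.6, proved by the diamond argument of Newman \cite{newman42}. We assume no result of \cite{pt25} in the proofs of our theorems.

Splitting at cut vertices goes back to Whitehead \cite{wh36} and is used for train tracks in \cite[\S 4]{hm11}. Peelability resembles the tree condition of symbolic dynamics, and the first half of Proposition \ref{p:cover} is an analogue of the Return Theorem of \cite{tree15}.

\section{Preliminary definitions and notation}

Trees lie in the unprojectivized outer space $\widehat{CV_r}$, and $\vol(T)$ is the total length of $T/F_r$. A \textbf{vertex} is a point of valence at least three, and \textbf{edges} run between consecutive vertices. All constructions are $F_r$-equivariant, and vertices, edges and turns are counted modulo $F_r$.

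\subsection{Weak train tracks}

Fix the scale of $T_+$ and let $\W$ be the set of weak train tracks $T=(T,f_T)$. A turn is \textbf{illegal} if it lies in a gate. A point is \textbf{essential} if it has at least three gates.

Any two $\Lambda$-isometries send a leaf $L$ to lines at bounded distance, and hence to the same line $L_+\subset T_+$. A \textbf{pointed leaf} is a pair $(L,p)$ with $p\in L_+$. In each $T\in\W$ it determines the point of $L$ over $p$. So $T$ induces a pseudometric $d_T$ on the set of pointed leaves, and an equivalence relation $\sim_T$ given by $d_T=0$.

\begin{df}[Folding order]
We write $T\leq S$ if there is an equivariant map $h\colon T\to S$ with $f_Sh=f_T$ that takes each leaf isometrically onto the same leaf in $S$.
\end{df}

The action of $\varphi$ on $\W$ preserves $\leq$ and divides volumes by the stretch factor $\lambda>1$. We use three published facts.

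\begin{enumerate}[label=(F\arabic*)]
\item The action on $T_+$ is free. In any tree of $\widehat{CV_r}$, every long enough leaf segment crosses an edge of each orbit. See \cite{bfh97} and \cite[\S 2]{hm11}.
\item Each point of $\Av$ has exactly one representative in $\widehat{CV_r}$ that carries a $\Lambda$-isometry. Its volume defines a continuous proper map $\Av\to(0,\infty)$. See \cite[Lemma 5.1, Theorem 6.1]{hm11}.
\item There are $T_0\in\W$ and $\eps_0>0$ such that $T_0\leq S$ whenever $\vol(S)\leq\eps_0$. This is \cite[Proposition 5.4]{hm11}, applied to a train track with the finest local decomposition \cite[\S 4]{hm11}.
\end{enumerate}

By (F1), leaves cover every tree. Whitehead graphs are connected, since otherwise a vertex could be blown up into an edge missed by all leaves. By (F3), $\varphi^nT_0\leq S$ whenever $\vol(S)\leq\lambda^{-n}\eps_0$. So every family of bounded volume has a lower bound.

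Since leaves cover $T$, the map $h$ is unique, and
\[
T\leq S\quad\Longleftrightarrow\quad {\sim_T}\subset{\sim_S}\quad\Longleftrightarrow\quad d_T\geq d_S .
\]
The map $h$ is onto and takes essential points to essential points. If $T<S$, then $h$ identifies the two directions of some turn, and $\vol(T)>\vol(S)$.

\begin{lem}\label{l:unique}
If every weak train track has an essential point, then no tree carries two $\Lambda$-isometries.
\end{lem}

\begin{proof}
Two $\Lambda$-isometries $f\neq f'$ on $T$ differ by a translation on each leaf. So $d(f(p),f'(p))$ is constant on edges, and hence is a positive constant on $T$. Sending $p$ to the midpoint of $[f(p),f'(p)]$ defines a third $\Lambda$-isometry. For it, every point $p$ has two gates, because the image of each leaf through $p$ contains that segment.
\end{proof}

In this situation, and in particular for peelable $\varphi$, we identify $\W$ with $\Av$.

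\subsection{Folds and joins}

For a turn $\tau=\{e,e'\}$ of edges at a vertex of $T$, let $\ell_\tau$ be the length of $f_T(e)\cap f_T(e')$. If $\tau$ is illegal, folding it for any length up to $\ell_\tau$ gives a weak train track. (The fold is a homotopy equivalence of quotient graphs because $T_+$ is free.) We denote the full fold by $T^\tau$. If $T$ is a node, then so is $T^\tau$: where the fold stops, either an edge ends or the two edges part in $T_+$.

\begin{lem}\label{l:join}
Let $S\in\W$.
\begin{enumerate}[label=(\alph*)]
\item Suppose $T\leq S$. Take finitely many pairs of arcs in $T$, each pair starting at one point and mapping isometrically onto one arc of $S$. Folding these pairs gives a weak train track between $T$ and $S$. The volume drops by at most their total length.
\item If $A,B\leq S$, then $\sim_A$ and $\sim_B$ generate the relation of a weak train track $A\vee B$, which is therefore their least upper bound. If $A$ and $B$ are nodes, so is $A\vee B$.
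\end{enumerate}
\end{lem}

\begin{proof}
(a) Subdivide so that $T\to S$ is simplicial and the arcs are edge paths. Identify their edges one pair at a time, from the start of the arcs. Each step is trivial or is a Stallings fold \cite{st83}.

(b) Choose $T\leq A,B$ and subdivide so that all the maps are simplicial. Factor $T\to A$ into Stallings folds. Making the same identifications in $B$, in the same order, produces $A\vee B$ by (a).

Suppose that $A$ and $B$ are nodes and that $w\in A\vee B$ has two gates. Its preimages in $A$ and $B$ are inessential, so they have valence two. Thus pointed leaves at $w$ that are related by $\sim_A$ or by $\sim_B$ take the same turn at $w$. Hence all of them do, and $w$ has valence two.
\end{proof}

Call $T\leq S$ \textbf{clean} if each essential point of $S$ has only one preimage in $T$. That preimage lies on the same leaves, so it is essential too. Consequently, for $T\leq R\leq S$, the relation $T\leq S$ is clean if and only if both $T\leq R$ and $R\leq S$ are.

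\begin{lem}\label{l:clean}
Let $T$ be a node and let $T\leq S$ be clean.
\begin{enumerate}[label=(\alph*)]
\item If $S\neq T$, then the edges of some turn of $T$ have images that share an initial segment and then part at a two-gate vertex of $S$.
\item $T$ is the greatest node below $S$. We write $T=\fl S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a turn $\{e,e'\}$ folded by $h$, and let $w$ be the far end of $h(e)\cap h(e')$. It has two preimages, so it has two gates. These preimages are then interior to $e$ and $e'$, so both images continue past $w$.

(b) If $T'\leq S$ is a node, then $T\vee T'$ is a node and $T\leq T\vee T'$ is clean. By (a), $T\vee T'=T$.
\end{proof}

\subsection{Finiteness}

Say that $T_n\to T$ in $\W$ if the trees converge in $\widehat{CV_r}$ and $d_{T_n}\to d_T$ pointwise. The order passes to limits.

\begin{lem}\label{l:finite}
The axis bundle meets each open simplex in a convex polyhedral set. If $K\subset(0,\infty)$ is compact, then only finitely many nodes have volume in $K$, and each sequence in $\W$ with volumes in $K$ has a convergent subsequence.
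\end{lem}

\begin{proof}
Fix an open simplex, with underlying simplicial tree $\Gamma$. For a vertex $v$, let $I_v$ be the intersection of the lines $L_+$ over all leaves $L$ through $v$. It is a closed interval, possibly degenerate. A weak train track on $\Gamma$ is the same as an equivariant choice of points $f(v)\in I_v$ such that $f(u)$ strictly precedes $f(v)$ on $L_+$ whenever a leaf $L$ crosses an edge from $u$ to $v$. The signed distance along $L_+$ is affine on $I_u\times I_v$, and up to sign it does not depend on $L$. So the constraints are finitely many affine inequalities, and the edge lengths are affine. This proves the first claim.

If $f(v)$ is interior to $I_v$, then $v$ has two gates. So each simplex holds finitely many nodes. By (F2), the weak train tracks with volume in $K$ lie in finitely many simplices. This proves the second claim.

For the third, assume that all $T_n$ lie in one simplex. Two noncommuting elements of $F_r$ move $f_{T_n}(v)$ a bounded amount, and their axes in $T_+$ have bounded overlap by freeness. So $f_{T_n}(v)$ is bounded in $I_v$, and we may assume that it converges for each $v$. By freeness again, the edges whose lengths tend to zero form a forest in $\Gamma/F_r$. Collapsing them gives the limit.
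\end{proof}

\subsection{Splits}

\begin{lem}\label{l:cycle}
Let $h\colon R\to Y$ be a map of $\mathbb{R}$-trees and $y\in Y$. Let $z_1,\dots,z_k\in R$, with $k\geq3$, map into distinct directions at $y$. If $h$ embeds each arc $[z_i,z_{i+1}]$, with indices modulo $k$, then these arcs share a point over $y$.
\end{lem}

\begin{proof}
Let $m_i\in[z_i,z_{i+1}]$ be the point over $y$. The arc $[z_1,z_2]$ lies in the union of the other arcs. Among those, only $[z_2,z_3]$ has an image entering the direction of $h(z_2)$. So $(m_1,z_2]\subset[z_2,z_3]$, which gives $m_1=m_2$. Likewise $m_i=m_{i+1}$ for all $i$.
\end{proof}

Recall that two distinct edges of a graph lie in the same \textbf{block} if they lie on a common embedded cycle. For a connected graph, the incidence graph of vertices and blocks is a tree.

\begin{constr}[The split $S^{-\eps}$]
Let $\eps$ be less than half the shortest edge length of $S\in\W$. For each vertex $w$ and each direction $d$ at $w$, let $z_d$ be the point at distance $\eps$ along $d$. Delete the open $\eps$-ball about $w$. For each block of $W(w)$ add a point, and join it by an arc of length $\eps$ to $z_d$ for every $d$ in that block. The result is a tree to which all leaves lift, so it is a weak train track $S^{-\eps}\leq S$.

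Two pointed leaves that agree in $S$ also agree in $S^{-\eps}$, unless they lie at distance less than $\eps$ from a vertex at which their turns are in different blocks. As $\eps$ decreases to $0$, the trees $S^{-\eps}$ increase and converge to $S$.
\end{constr}

\begin{lem}\label{l:largest}
If $R\leq S$ is one-to-one over all points at distance at least $\eps$ from the vertices of $S$, then $S^{-\eps}\leq R$.
\end{lem}

\begin{proof}
Each $z_d$ has one lift to $R$. Leaves taking the turn $\{d,d'\}$ at $w$ share the arc between the lifts of $z_d$ and $z_{d'}$. By Lemma \ref{l:cycle}, leaves whose turns lie in one block share a point of $R$ over $w$. Those that use $d$ then share the arc from this point to the lift of $z_d$.
\end{proof}

\begin{constr}[Peeling; compare {\cite[Construction 3.15]{pt25}}]
Let $d_0$ be a cut vertex of $W(w)$, let $D$ be a component of $W(w)-d_0$, and let $E=[w,w']$ be the edge in the direction $d_0$. Move the directions of $D$ from $w$ to a new point, and join that point to $w'$ by a second copy of $E$. All leaves lift, so we get a weak train track $S'<S$, and folding the two copies of $E$ recovers $S$. Vertices of $S'$ map to vertices of $S$. If $w$ has two gates, then $S'\leq S$ is clean.
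\end{constr}

\begin{lem}\label{l:mono}
Suppose that $\varphi$ is peelable. If $R\leq S$, then $R^{-\eps}\leq S^{-\eps}$ for all small $\eps$.
\end{lem}

\begin{proof}
Take $\eps$ small compared with a subdivision making $h\colon R\to S$ simplicial. By the description of $S^{-\eps}$, it suffices to show that for each $u\in R$ the map $W(u)\to W(h(u))$ sends each block into a block. This map identifies pairs of directions, one pair at a time, and then embeds. Each identification is realized by a short fold. So we may assume that $h$ is a short fold of one illegal turn $\{d,d'\}$ at $u$. It creates an edge from $h(u)$, in a direction $d_0$, to a trivalent two-gate vertex $z$.

Suppose that some embedded cycle of $W(u)$ is not sent into a block. Then it consists of two paths from $d$ to $d'$. The image of each is an edge or an embedded cycle, so the two images lie in different blocks, which $d_0$ separates. Peel along $d_0$ so as to separate them. Each of the two paths contains a turn using $d$ and a turn using $d'$. So from each copy of the peeled edge, leaves continue through $z$ along both of the other edges. Now $z$ has two gates and $W(z)$ is a $4$-cycle, contrary to peelability.
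\end{proof}

\section{Branched cubes in the axis bundle}

\subsection{Coordinates on a branched cube}

Let $T$ be a node. Let $Q_T$ be the set of invariant functions $x$ on the turns of $T$ such that
\begin{equation}\label{e:ultra}
0\leq x_\tau\leq\ell_\tau\qquad\text{and}\qquad x_{\{e,e''\}}\geq\min\{x_{\{e,e'\}},x_{\{e',e''\}}\}.
\end{equation}
This is the abstract branched cube of \cite[Definition 4.1]{pt25} for the gates of $T$, written in its global coordinates. (A point $x$ lies in the ordinary cube indexed by any spanning forest of turns of maximal weight.)

For $S\geq T$ and $\tau=\{e,e'\}$, let $x_\tau(S)$ be the length of $h(e)\cap h(e')$. Then $x(S)\in Q_T$. If $y\in Q_T$ and $y\leq x(S)$, then folding each $\tau$ for length $y_\tau$ gives a weak train track $T_y\leq S$, by Lemma \ref{l:join}.

\begin{df}
The \textbf{branched cube} $B_T$ is the set of all weak train tracks $T_y$ obtained in this way. For $S=T_x\in B_T$ we put $S_\eps=T_{\max\{x-\eps,\,0\}}$.
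\end{df}

\begin{lem}\label{l:coord}
Let $S=T_x\in B_T$.
\begin{enumerate}[label=(\alph*)]
\item $x(S)=x$.
\item If $x_\tau<\ell_\tau$ for all illegal $\tau$, then $T\leq S$ is clean. In particular, $T\leq S_\eps$ is always clean.
\item For small $\eps$ we have $S^{-\eps}\leq S_\eps$, and each point of $S_\eps$ over a vertex of $S$ is essential or has valence two.
\end{enumerate}
\end{lem}

\begin{proof}
Two points of $T$ agree in $S$ exactly when a chain of \emph{steps} joins them. A step joins the two points at some distance $s\in(0,x_\tau]$ along the edges of a turn $\tau$.

(a) Suppose that a chain joins the points at distance $s>0$ along edges $e,e'$ at a vertex $u$. All its points have the same image in $T_+$, so none is $u$. A step can change the component of $T-u$ only if its turn $\tau$ is based at $u$, and then $x_\tau\geq s$. So $x_{\{e,e'\}}\geq s$ by \eqref{e:ultra}. This shows $x(S)\leq x$, and the reverse inequality is clear.

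(b) Each step joins interior points of edges that have the same image in $T_+$ near those points. So a point with several preimages has only two gates.

(c) By (a), each nontrivial fold ends at a vertex of $S$, since there the two edges part or one of them ends. The steps missing from $S_\eps$ lie at distance less than $\eps$ from these vertices, so Lemma \ref{l:largest} gives $S^{-\eps}\leq S_\eps$.

Let $z\in S_\eps$ be an inessential point over a vertex of $S$. Its preimages in $T$ are interior to edges. The folds of $S_\eps$ end over points at distance $\eps$ from a vertex, so none ends at $z$. Hence each step between preimages of $z$ identifies neighborhoods of them, and $z$ has valence two.
\end{proof}

By (a), for any $S\geq T$ the tree $T_{x(S)}$ is the greatest element of $B_T$ below $S$. Comparing volumes gives a criterion that we use twice:
\begin{equation}\label{e:squeeze}
\text{if elements of $B_T$ below $S$ have volumes tending to $\vol(S)$, then $S\in B_T$.}
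\end{equation}

\begin{cor}\label{c:necessary}
Each $S\in B_T$ has an essential vertex, and $W(w)$ is a tree for each two-gate vertex $w$ of $S$.
\end{cor}

\begin{proof}
Vertices of $T$ have essential images. By Lemma \ref{l:coord}(c), the leaves in one block of $W(w)$ pass through a single point of $S_\eps$ over $w$, which has valence two. So each block is a single edge.
\end{proof}

This proves the converse in Theorem \ref{t:main}. \emph{From here to the end of \S\ref{s:cardio}, we assume that $\varphi$ is peelable.}

\subsection{Union of the branched cubes}

\begin{prop}\label{p:cover}
For each $S\in\W$ there is a node $T=\fl S$ with $T\leq S$ clean. Moreover $S\in B_T$, and $x_\tau(S)<\ell_\tau$ for all illegal $\tau$.
\end{prop}

\begin{proof}
Peel $S$ repeatedly at two-gate vertices, in any way. This is possible at every such vertex, since a tree with at least three vertices has a cut vertex. Each peel raises the volume by at least the shortest edge length of $S$. On the other hand, all the peels are clean. So each edge of each resulting tree maps to a leaf segment of $S$ with no essential point in its interior. As $S$ has an essential point, (F1) bounds the length of such segments, and hence the volumes. So the process stops at a node $T$, and $T=\fl S$ by Lemma \ref{l:clean}(b).

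Now peel again, letting $T$ make the choices. If $S\neq T$, Lemma \ref{l:clean}(a) gives a turn $\tau$ of $T$ whose edges enter a two-gate vertex $w$ through one direction $d_0$ and leave through $d_1\neq d_2$. As $W(w)$ is a tree, $d_0$ separates $d_1$ from $d_2$. Peel them apart to get $S'$. Then $\fl{S'}\leq S'\leq S$ is clean, so $\fl{S'}=T$. In $S'$ the edges of $\tau$ cross different copies of the peeled edge, so $S$ is obtained from $S'$ by prolonging the fold of $\tau$. This process also ends at $T$. Thus $S$ is obtained by folding turns of $T$, that is, $S\in B_T$.

Finally, if $x_\tau(S)=\ell_\tau>0$, then $T^\tau$ is a greater node below $S$, which is impossible.
\end{proof}

We may now take $T_0$ in (F3) to be a node. Choosing $n$ maximal with $\vol(S)\leq\lambda^{-n}\eps_0$ gives $\vol(\fl S)\leq C\,\vol(S)$, where $C=\lambda\,\vol(T_0)/\eps_0$. Applying this to $S_\eps$ and letting $\eps\to0$, we get
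\begin{equation}\label{e:vol}
\vol(T)/C\leq\vol(S)\leq\vol(T)\qquad\text{for all }S\in B_T.
\end{equation}
So the branched cubes form a locally finite family, by Lemma \ref{l:finite}.

\begin{lem}\label{l:prolong}
Let $U\in B_T$ be a node, and let $\tau$ be a turn of $T$ with $x_\tau(U)<\ell_\tau$. The images of the edges of $\tau$ part at an illegal turn $\tau'$ of $U$, and $U^{\tau'}$ is obtained from $U$ by prolonging the fold of $\tau$. In particular, $U^{\tau'}\in B_T$.
\end{lem}

\begin{proof}
Past the point where they part, the two images continue and still agree in $T_+$. So $\tau'$ is illegal. Vertices of $T$ map to vertices of $U$, so these images contain the whole edges of $\tau'$. Hence $x_\tau(U)+\ell_{\tau'}\leq\ell_\tau$.
\end{proof}

\begin{prop}\label{p:homeo}
The map $x\colon B_T\to Q_T$ is a homeomorphism and an order isomorphism.
\end{prop}

\begin{proof}
Apply Lemma \ref{l:prolong} repeatedly, starting from $T$. By \eqref{e:vol} and Lemma \ref{l:finite}, the resulting increasing sequence of nodes is finite. It can stop only when $x=\ell$. So $T_y$ exists for every $y\in Q_T$, and $x$ is an order isomorphism by Lemma \ref{l:coord}(a).

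Let $y_n\to y$, and let $R$ be a subsequential limit of $T_{y_n}$. Then $R\geq T$, and $x(R)=y$ because the coordinates are Gromov products. So $T_y\leq R$. The function $\vol(T_y)$ is Lipschitz in $y$, by Lemma \ref{l:join}(a) applied to $T_{\min\{y,y'\}}$. Hence $R$ and $T_y$ have equal volume, so $R=T_y$. Thus $y\mapsto T_y$ is a continuous bijection from a compact space.
\end{proof}

\subsection{Intersections of the branched cubes}\label{s:cells}

Let $\pi$ be a partition of each gate of a node $T$. Write $\tau\in\pi$ if $\tau$ lies in one part. The \textbf{cell} $B_{T,\pi}\subset B_T$ is defined by $x_\tau=0$ for all $\tau\notin\pi$. It is a branched cube, with \textbf{splitting vertex} $T$. Its \textbf{top} is the point where $x_\tau=\ell_\tau$ for all $\tau\in\pi$, and its \textbf{interior} is the set where $0<x_\tau<\ell_\tau$ for all $\tau\in\pi$. Its \textbf{splitting faces} come from refining $\pi$. Its \textbf{folding faces} come from imposing some of the equations $x_\tau=\ell_\tau$.

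By \eqref{e:ultra}, the turns with $x_\tau>0$ always define a partition. So Proposition \ref{p:cover} and Lemmas \ref{l:coord}(b) and \ref{l:clean}(b) show that \emph{each $S$ is interior to exactly one cell, and that cell has splitting vertex $\fl S$}.

\begin{prop}\label{p:interval}
Each cell is the order interval from its splitting vertex to its top.
\end{prop}

\begin{proof}
It suffices to show that $T\leq R\leq S\in B_T$ implies $R\in B_T$. Lemmas \ref{l:mono} and \ref{l:coord}(c) give $R^{-\eps}\leq S^{-\eps}\leq S_\eps$. So $T\vee R^{-\eps}$ lies between $T$ and $S_\eps$. It is therefore clean over $T$, and lies in $B_T$ by Proposition \ref{p:cover}. It also lies between $R^{-\eps}$ and $R$, so \eqref{e:squeeze} applies.
\end{proof}

\begin{prop}\label{p:faces}
If a cell $B$, or a folding face of $B$, meets the interior of a cell $B'$, then it contains $B'$.
\end{prop}

\begin{proof}
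Let $S\in B=B_{T,\pi}$ be interior to $B'=B_{U,\pi'}$. Then $T\leq\fl S=U\leq S$, so $U\in B$. Let $\tau'\in\pi'$. A short fold of $\tau'$ lies between $U$ and $S$, and hence in $B$. So it increases some coordinate $x_\tau$ with $\tau\in\pi$. This means that, up to translation, the edges of $\tau$ part at $\tau'$ in $U$. By Lemma \ref{l:prolong}, $U^{\tau'}$ lies below the top of $B$. As this holds for every $\tau'\in\pi'$, the top of $B'$ lies below the top of $B$. So $B'\subset B$.

If moreover $x_\tau(S)=\ell_\tau$, then $T^\tau\leq\fl S=U$. So this equation holds on all of $B'$.
\end{proof}

\begin{prop}\label{p:meet}
A nonempty intersection of two cells is a cell.
\end{prop}

\begin{proof}
Let the cells $B_1,B_2$ have splitting vertices $T_1,T_2$, and let $S\in B_1\cap B_2$. The node $U=T_1\vee T_2$ lies in both cells. We claim that $S\in B_U$. Let $S_i$ be the tree $S_\eps$ computed in $B_i$, and put $J=S_1\vee S_2$. Then $U\leq J$ and $S^{-\eps}\leq J\leq S$. By Proposition \ref{p:cover} and \eqref{e:squeeze}, it suffices to show that $U\leq J$ is clean.

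An essential point $z\in J$ lies over a vertex $w\in S$. Consider the pointed leaves at $w$. By Lemma \ref{l:coord}(c), those taking the same turn agree in both $S_1$ and $S_2$. Call a class of $\sim_{S_i}$ \emph{large} if it involves more than one turn at $w$. By Lemma \ref{l:coord}(b),(c), a large class is an essential point of $S_i$, and so is a single class of $\sim_{T_i}$. The class of $z$ involves more than one turn, and a chain of equivalences can change the turn only within a large class. So the class of $z$ is a union of large classes, connected by overlaps. It is therefore a single class of $\sim_U$, which proves the claim.

Let $\pi$ consist of the turns of $U$ that are folded in both tops. By the claim, $B_1\cap B_2\subset B_{U,\pi}$. Folding all turns of $\pi$ by the same small amount gives an interior point of $B_{U,\pi}$ below both tops. Propositions \ref{p:interval} and \ref{p:faces} now give $B_1\cap B_2=B_{U,\pi}$.
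\end{proof}

\subsection{The successor of a node}

Say that a cell \textbf{arrives at} a node $v$ if it contains $v$ and none of its proper splitting faces does. In the language of \cite{pt25}, $v$ is interior to one of its folding faces.

\begin{prop}\label{p:succ}
Among the cells arriving at a node $v$ there is one, $B(v)$, that contains all the others. Its splitting vertex is $\sigma(v)=\fl{v^{-\eps}}$ for all small $\eps$.
\end{prop}

\begin{proof}
As $\eps$ decreases, the nodes $\fl{v^{-\eps}}\leq v$ increase, so they stabilize. After that the coordinates of $v^{-\eps}$ increase. So for small $\eps$ all the $v^{-\eps}$ are interior to one cell $B(v)$. This cell is compact, so it contains $v$. It arrives at $v$ because $v\geq v^{-\eps}$.

If a cell $B$ arrives at $v$, then $v_\eps$, computed in $B$, is interior to $B$ for small $\eps$. Since $v^{-\eps}\leq v_\eps\leq v$, we have $v_\eps\in B(v)$. So $B\subset B(v)$ by Proposition \ref{p:faces}.
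\end{proof}

\section{The cubist complex and its arteries}

\subsection{The cubist axioms}

A \textbf{cubist complex} \cite[Definition 4.3]{pt25} is a space with a family of embedded branched cubes, its cells, such that:
\begin{enumerate}[label=(\alph*)]
\item the interiors of the cells partition the space;
\item splitting faces are cells, and folding faces are unions of cells;
\item two cells that meet do so in a cell, which is a sub-branched cube of each;
\item the cells arriving at any given $0$-cell have a unique maximal member.
\end{enumerate}
Our cells are branched cubes by Proposition \ref{p:homeo}, and (a) was shown at the start of \S\ref{s:cells}. Axiom (b) follows from the definition of the cells and Proposition \ref{p:faces}. Axiom (c) is Proposition \ref{p:meet}; by Proposition \ref{p:interval}, a cell inside another is cut out by inequalities $y\leq x\leq y'$. Axiom (d) is Proposition \ref{p:succ}. The cells were defined from $\Lambda$ and $T_+$ alone, so the structure is canonical and $\varphi$-invariant.

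\subsection{Cardiovascular system}\label{s:cardio}

The $1$-cells are the folds from a node $u$ to $u^\tau$. A \textbf{directed path} is a concatenation of these. Consider directed paths that start at the splitting vertex of a $2$-cell, cross one of its splitting edges, and then run inside a folding face. A \textbf{sweep} replaces one such subpath by another with the same endpoints. As in the proof of \cite[Lemma 4.6]{pt25}, the two subpaths stop where they meet.

\begin{lem}\label{l:paths}
If $u\leq v$ are nodes, then there is a directed path from $u$ to $v$. Any two such paths differ by finitely many sweeps.
\end{lem}

\begin{proof}
We induct on the number of nodes between $u$ and $v$, and may assume $u<v$. Let $u_x$ be the greatest element of $B_u$ below $v$. Suppose that $x_\tau<\ell_\tau$ for all illegal $\tau$. Then $u\leq u_x$ is clean, so $u_x\neq v$. A short fold of $u_x$ toward $v$ is again clean over $u$, so it lies in $B_u$. This contradicts the choice of $u_x$. Hence $u^\tau\leq v$ for some $\tau$, and induction gives a path.

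Two paths with the same first edge are related by induction. Otherwise they begin with $u^\tau$ and $u^{\tau'}$, and the finest partition containing $\tau$ and $\tau'$ defines a $2$-cell. By Lemma \ref{l:prolong}, completing the fold of $\tau'$ from $u^\tau$ is a directed path, in the face $x_\tau=\ell_\tau$, to $j=u^\tau\vee u^{\tau'}\leq v$. The same holds with $\tau$ and $\tau'$ exchanged. Append one path from $j$ to $v$ to both routes. The two results differ by one sweep, and each shares its first edge with one of the given paths.
\end{proof}

The \textbf{cardiovascular system} has the nodes as its vertices, and an edge from each $v$ to $\sigma(v)$, drawn as the straight segment in the coordinates of $B(v)$. A \textbf{factorization} of an artery is a periodic bi-infinite directed path through all its vertices; these exist by Lemma \ref{l:paths}. Statement (iii) means that factorizations of any two arteries differ by finitely many sweeps, each performed equivariantly under a fixed power of $\varphi$.

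\begin{lem}\label{l:descend}
For all nodes $u,v$, we have $\sigma(v)<v$, and $\sigma^k(v)\leq u$ for all large $k$.
\end{lem}

\begin{proof}
The map $\sigma$ preserves the order, by Lemma \ref{l:mono} and Proposition \ref{p:succ}. If a $1$-cell runs from $v'$ to $v$, then it lies in $B(v)$, so $\sigma(v)\leq v'$. By induction, $\sigma^k(v)\leq v'$ whenever a directed path of length $k$ runs from $v'$ to $v$. By (F3) there is a node $v'$ strictly below both $u$ and $v$, and Lemma \ref{l:paths} provides such a path with $k\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The cubist axioms and the converse have been proved. Since $\sigma(v)\neq v$, one edge leaves each node $v$. That edge is a radial segment through the interior of $B(v)$. The node $v$ is not interior to $B(v)$, so it is the last point of the cell on that ray. Hence distinct edges have disjoint interiors, free of nodes, and the system is embedded.

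By Lemma \ref{l:finite} there are finitely many $\varphi$-orbits of nodes, and $\sigma$ induces a self-map of this finite set. Let $P$ be the set of nodes whose orbits are periodic under that map. Every trajectory enters $P$, and $\sigma$ restricts to a bijection of $P$. Each $v\in P$ satisfies $\sigma^p(v)=\varphi^{-n}(v)$ for some $p>0$, where $n>0$ because $\sigma$ raises volume. So the $\sigma$-orbits in $P$ are exactly the arteries. There are finitely many of them up to $\varphi$, and each has finitely many $\varphi$-translates. This proves (i) and (ii).

Let $\gamma,\gamma'$ be factorizations of arteries $A,A'$. By Lemma \ref{l:descend}, there are vertices $v\in A$ and $v'\in A'$, and a power $\varphi^N$ preserving $\gamma$ and $\gamma'$, such that
\[
v\leq v'\leq\varphi^N(v).
\]
Choose directed paths $\alpha$ from $v$ to $v'$ and $\beta$ from $v'$ to $\varphi^N(v)$. By Lemma \ref{l:paths}, finitely many sweeps turn the part of $\gamma$ from $v$ to $\varphi^N(v)$ into $\alpha*\beta$. Likewise, finitely many turn the part of $\gamma'$ from $v'$ to $\varphi^N(v')$ into $\beta*\varphi^N(\alpha)$. Performed equivariantly, these sweeps carry $\gamma$ and $\gamma'$ to the same line. This proves (iii).
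\end{proof}

\subsection{A canonical fold line}

We now drop the assumption that $\varphi$ is peelable.

\begin{proof}[Proof of Theorem \ref{t:line}]
The first statement is part of Lemma \ref{l:finite}. For $t>0$, let $M_t$ be the set of common lower bounds of all weak train tracks of volume at most $t$. It is nonempty, bounded above, and closed under joins and limits. By Lemma \ref{l:finite} it has an element $A(t)$ of least volume, and taking joins shows that $A(t)$ is its greatest element. We have
\[
A(t)\leq A(s)\ \text{ for } s\leq t,\qquad \varphi A(t)=A(t/\lambda),\qquad A(\vol(S))\leq S.
\]

The closure of $\{A(t)\}$ is thus a $\varphi$-invariant chain. Volume maps it injectively onto a closed subset of $(0,\infty)$ that is invariant under multiplication by $\lambda^{\pm1}$. Each complementary interval corresponds to a pair $R<S$. Fill it with the path that folds, at unit speed, all turns identified by the map to $S$. By \cite[Proposition 2.2]{bf14}, this path exists, is continuous and is unique, for any morphism that is isometric on edges and has at least two gates at each vertex. Its points lie between $R$ and $S$.

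We obtain a canonical $\varphi$-invariant chain that volume maps bijectively onto $(0,\infty)$. The inverse map is continuous. Indeed, if the volumes of some members tend to $t$, then any subsequential limit is comparable with the member of volume $t$, and so equals it. The chain is therefore a fold line. Its ends converge to $T_-$ and $T_+$ by invariance and north-south dynamics \cite{ll03}.
\end{proof}

\section{Examples}

\begin{ex}[A test for peelability]
Let $k(S)$ be the sum, over the vertices of $S/F_r$, of the valence minus the number of gates. We claim that $\varphi$ is peelable if $k\leq2$ on all of $\W$. A tree without essential vertices would have $k=2r-2\geq4$. A cycle at a two-gate vertex of $S$ would give a two-gate vertex of $S^{-\eps}$ of valence at least four. Also $S^{-\eps}\neq S$, by Lemma \ref{l:largest} applied to the end of a fold arriving at $S$. So some $z_d$ would be a second two-gate vertex, and $k(S^{-\eps})\geq3$.

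For instance, take $a\mapsto cbca$, $b\mapsto cbc$, $c\mapsto ac$ from \cite[Example 5.2]{pt25}. The directions $a,c,\bar a,\bar c$ are periodic, and leaves contain $aa$, $ac$, $ca$ and $cc$. Apply Lemma \ref{l:cycle} to the four resulting periodic leaves. It shows that every weak train track has a point with four gates, so $k\leq2$.
\end{ex}

\begin{ex}[Proof of Theorem \ref{t:counter}]
Let $\psi$ send $a,b,c,d$ to $ad,\,a,\,ca,\,cab$. These words generate $F_4$, so $\psi$ is an automorphism.

\smallskip\noindent\emph{Step 1: $\psi$ is fully irreducible and nongeometric.}
Its abelianization $M$ is a primitive matrix with characteristic polynomial $P=X^4-2X^3-X+1$, which is irreducible modulo $2$. For $n\geq 1$, the characteristic polynomial of $M^n$ is a power of the minimal polynomial of $\lambda^n$, and it has $\lambda^n$ as a simple root. So it is irreducible. Thus no power of $M$ preserves a proper nonzero rational subspace, and $\psi$ is fully irreducible.

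If a surface homeomorphism induced $\psi$, the boundary classes would be periodic, and hence zero in rational homology. The surface would be orientable with one boundary component, and $M$ would preserve its intersection form up to sign. This forces $P(X)=X^4P(\pm1/X)$, which fails modulo $2$.

\smallskip\noindent\emph{Step 2: a vertex that cannot be split.}
Let $R$ be the rose with its eigenmetric and its vertex $v$. We use the same names for graphs and their universal covers. The positive map $\psi$ is a train track map, so $R\in\W$ and $R\leq\psi R$. The directions $a,c,\bar a,\bar b,\bar d$ are periodic. Under iteration, the two-letter words $ad$ and $ca$ produce the junctions
\[
ad\to dc\to bc\to ac\qquad\text{and}\qquad ca\to aa\to da\to ba.
\]
So six periodic leaves join each of three incoming rays at $v$ to each of two outgoing rays. The five rays leave $p=f_R(v)$ in distinct directions.

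Any two of these six leaves belong to a cycle of four. By Lemma \ref{l:cycle}, in \emph{every} weak train track all six pass through one point over $p$, from which the five rays leave in distinct gates. In particular $\W=\mathcal{A}_\psi$, by Lemma \ref{l:unique}.

\smallskip\noindent\emph{Step 3: a family of weak train tracks.}
Call the petals of $\psi R$ by the names $a',b',c',d'$, and parametrize $a'$ by arclength on $[0,m]$. For $0<t_1\leq t_2<t_3<m$, let $G_t$ be the graph with vertices $v,w_1,w_2,z$ and the following edges. Each edge maps isometrically to the indicated path in $\psi R$.
\[
\begin{array}{c|c|l}
\text{edge}&\text{endpoints}&\text{image}\\\hline
E_1&v\to w_1&a'[0,t_1]\\
E_2&v\to w_1&c'\,a'[0,t_1]\\
E_0&w_1\to w_2&a'[t_1,t_2]\\
E_3&w_2\to v&a'[t_2,m]\\
E_4&w_2\to z&a'[t_2,t_3]\\
E_5&z\to v&a'[t_3,m]\,d'\\
E_6&z\to v&a'[t_3,m]\,b'
\end{array}
\]
The map $R\to\psi R$ factors through $G_t$ by
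\begin{equation}\label{e:petals}
a=E_1E_0E_4E_5,\qquad b=E_1E_0E_3,\qquad c=E_2E_0E_3,\qquad d=E_2E_0E_4E_6 .
\end{equation}
Since $G_t$ has rank four, both factors are homotopy equivalences. So $G_t$ is a weak train track with $R\leq G_t\leq\psi R$, and $t\mapsto G_t$ is an embedding.

Let $H$ be the surface $\{G_t: t_1=t_2\}$. On $H$ the edge $E_0$ shrinks to a vertex $w$. It has two gates, since it lies over an interior point of $a'$. By \eqref{e:petals}, leaves contain $E_1E_4$, $E_1E_3$, $E_2E_3$ and $E_2E_4$, so $W(w)$ is a $4$-cycle. By Corollary \ref{c:necessary}, no point of $H$ lies in the branched cube at any node.

The degenerate case $t_1=t_2=t_3$ is an interior point of $B_R$, where the folds of $\{a,b\}$, $\{c,d\}$ and $\{\bar b,\bar c\}$ collide. Increasing $t_3$ then folds $a$ with $d$. This is the exit described in the introduction.

\smallskip\noindent\emph{Step 4: the $G_t$ form a neighborhood of $H$ in $\mathcal{A}_\psi$.}
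By (F2), a weak train track $G$ near a point of $H$ arises by changing the lengths slightly and possibly blowing up $v$ and $w$ into small trees. By Step 2, $v$ is not blown up and still maps to $p$. Each petal of $R$ is a leaf segment between lifts of $v$. So it has the same length in $G$ as in $R$, and the same image in $T_+$.

Near $w$, the four lifted petals through $w$ all map into one arc of $T_+$. So every vertex in the blow-up of $w$ has two gates. There are three ways to blow up $w$ into an edge. The two that separate $E_1$ from $E_2$ create a trivalent vertex at which the petals take all three turns, and such a vertex has three gates. So only $E_0$ can appear. The four petal lengths then determine all edge lengths from those of $E_1$, $E_0$ and $E_4$. Hence $G$ is some $G_t$.

\smallskip\noindent\emph{Step 5: fold cubes do not cover $H$.}
In $G_t$ the turn $\{a,b\}$ of $R$ is folded for length $t_2$, and the turn $\{\bar b,\bar c\}$ for length $m-t_1$. Neither length can decrease under folding. On $H$ their sum is $m$. So the points of $H$ above a given point of $H$ all have the same $t_1$, and lie on a line.

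Suppose that countably many fold cubes cover $\mathcal{A}_\psi$. By Baire's theorem, some fold cube contains an open disc $D\subset H$. Choose such a cube $K$ of least dimension $k$; clearly $k\geq2$. Faces of $K$ are fold cubes, so by minimality and Baire's theorem some $G\in D$ is interior to $K$. By Step 4, near $G$ the axis bundle is a $3$-dimensional half-space with boundary $H$. Invariance of domain now shows that $k=2$, and then that $D$ contains a neighborhood of $G$ in $K$. So the points of $H$ above $G$ include a $2$-dimensional quadrant. This contradiction proves Theorem \ref{t:counter}. \qed
\end{ex}

\end{document}
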